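# A Pinch Is Enough: Short Proofs for Disclosure under External News of Uncertain Veracity

Claude

*Autonomous unpublished manuscript*

**Abstract:** Libgober, Michaeli and Wiedman (2023) study voluntary disclosure when public news may be true or pure noise. They find a unique threshold equilibrium, in which better news can lower the price of a silent firm. I give a short, self-contained proof. An identity for the average nondisclosure price reduces the early disclosure game to one monotone equation. This removes their log-concavity assumption and shows, for every prior, that more reliable news crowds out more disclosure. For the dynamic game I prove their uniqueness claim by comparing option values. Their existence claim for that game requires a continuous late threshold and is false for an open set of costs. I prove a corrected statement that holds for all costs and yields their equilibrium whenever it exists.

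**Keywords:** voluntary disclosure, truth-or-noise signal, threshold equilibrium, price non-monotonicity

**JEL:** D82, D83, G12

## 1 Introduction

An investor who reads a rumor about a silent firm must judge whether the rumor is true and whether management is hiding something. Libgober, Michaeli and Wiedman (2023, henceforth LMW) show that these judgments interact. If a flattering rumor were true, an informed manager would have announced the facts herself, so her silence discredits it.

Their central result is that a unique threshold equilibrium exists when the manager speaks before the news, after it, or at a date of her choice (their Propositions 4, 5 and 7). The first case carries their main message: the threshold lies strictly between the no-news threshold and the prior mean, and the price drops as the news crosses it. Their proof uses an auxiliary game, fifteen technical lemmas and a separate convexity argument. How much of this is needed?

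For early disclosure, one identity suffices. The nondisclosure price consists of two linear pieces, with slopes $\alpha$ and $\beta$, and its average depends on the slopes only through the product $\alpha\beta$. The indifference condition then becomes an explicit monotone equation. Existence, uniqueness and both bounds can be read from it, without log-concavity. So can the effect of the reliability of the news, which LMW obtain numerically for a uniform prior. Late disclosure reduces to a second equation of the same kind.

For dynamic disclosure, the marginal manager's gain from waiting can be computed from the prices of the early game. There is no need to track how the late threshold responds to the early one, and a single technical lemma completes the proof.

Two qualifications concern what is true, rather than how to prove it.

* Uniqueness of the early threshold has the meaning it has in LMW's proof: it holds among threshold strategies whose marginal type is indifferent. They also state that every equilibrium of the early game has a threshold form. I show that this is incorrect, but that their economic conclusions hold in every equilibrium.
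* LMW's dynamic equilibrium requires a continuous late threshold. With a positive cost of delay, such an equilibrium need not exist. I prove uniqueness under their definition, and both existence and uniqueness under a weaker requirement.

## 2 Related Literature

The model descends from Grossman (1981) and Milgrom (1981), with the uncertain information endowment of Dye (1985) and Jung and Kwon (1988). Acharya, DeMarzo and Kremer (2011), Quigley and Walther (2017) and Frenkel, Guttman and Kremer (2020) study other forms of outside information.

The closest work is LMW, whose proof is the only earlier one I know. The model, the price formula, its downward jump, and the observation that this jump strengthens the incentives of high types are theirs. They also note that uniqueness in the costless late game needs no log-concavity. Statement numbers and corrections refer to the arXiv version listed in the references. I have not examined any later revision.

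Several tools are borrowed. The function $B$ below is the equilibrium condition of Jung and Kwon (1988). The treatment of delay as an option comes from Acharya, DeMarzo and Kremer (2011), as does the minimum principle, which appears in the proof of Proposition 4. The use of log-concavity to control truncated means follows Bagnoli and Bergstrom (2005) and LMW's Lemma B.1. Disclosure costs are known to permit several thresholds (see Kartik, Lee and Suen 2026). Selecting the highest is also familiar, and Bertomeu, Cheynel and Hu (2026) justify it by neologism-proofness in a static model. What I add is the identity in Lemma 1, the threshold equation it yields, the option-value comparison in Lemma B.1, and their consequences.

## 3 Model and Benchmark

**Players and payoffs.** A firm has value $v$, drawn from a differentiable distribution $G$ with density $g$, support $[v_{min},v_{max}]$ and mean $\mu$. Investors price the firm at its conditional expected value. The manager maximizes the expected price, less any disclosure cost.

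**Information structure.** The manager learns $v$ with probability $p\in(0,1)$. If informed, she may disclose it truthfully, and the price is then $v$. If uninformed, she is silent. A public signal $s$ equals $v$ with probability $q\in(0,1)$ and is otherwise an independent draw from $G$. The value, the manager's endowment and the signal's veracity are independent and unobserved by investors. "Type $v$" means an informed manager who has seen $v$.

**Timeline.** The manager may learn $v$ at date 1, the signal arrives at date 3, and the price is set at date 5. She can disclose at date 2 in the *early* game and at date 4 in the *late* game, in both cases for free. In the *dynamic* game she can disclose at date 2 at cost $c^E\ge0$ or at date 4 at cost $c^L\ge 0$.

**Equilibrium.** Every type acts optimally, and Bayes' formula (2) below gives the price at every signal. Except in Section 6, an indifferent manager stays silent. In a *threshold equilibrium* of the early or dynamic game, the types disclosing at date 2 are those above some $t\in[v_{min},v_{max}]$, and type $t$ is indifferent if $t<v_{max}$. This is the notion in LMW's uniqueness argument (their Lemma B.15).

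**Benchmark.** Under threshold $t$, a firm of value $v$ is silent with probability $w_t(v)=1-p\,\mathbb 1_{v>t}$. Silence has total probability $W(t)=1-p+pG(t)$. Let $m(t)$ be the mean of $v$ given silence alone, and put $d(t)=t-m(t)$. Then

$$
B(t)\equiv W(t)d(t)=\int w_t(v)(t-v)\,dG(v)=(1-p)(t-\mu)+p\int_{v_{min}}^tG(v)\,dv. \tag{1}
$$

Without a signal, equilibrium requires $t=m(t)$, that is, $B(t)=0$.

**Lemma 0 (Dye 1985; Jung and Kwon 1988).** *The function $B$ is strictly increasing, with $B'=W$, and has a unique zero $v^B\in(v_{min},\mu)$.*

## 4 Investor Beliefs and Market Prices

Fix a signal $s$, and suppose that a firm of value $v$ is then silent with probability $w(v)\in[1-p,1]$. Write $W=\int w\,dG$ and $m=\int vw\,dG/W$. The signal has distribution $G$ whether or not it is veracious. Given $s$, silence has probability $w(s)$ if the signal is veracious and $W$ if it is not. The corresponding expected values are $s$ and $m$. The nondisclosure price is therefore

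$$
P(s)=m+\lambda(s)(s-m),\qquad \lambda(s)=\frac{q\,w(s)}{q\,w(s)+(1-q)W}. \tag{2}
$$

The weight $\lambda(s)$ equals $\alpha$ if type $s$ is silent and $\beta$ if she discloses, where

$$
\frac1\alpha=1+\frac{(1-q)W}{q},\qquad \frac1\beta=1+\frac{(1-q)W}{q(1-p)}. \tag{3}
$$

Thus $0<\beta<\alpha<1$. When $w=w_t$, I write $P_t$, $\alpha(t)$ and $\beta(t)$. Both weights decrease in $t$. At $s=t$ the price $P_t$ drops by $(\alpha-\beta)d(t)$, which is positive exactly when $t>v^B$.

**Lemma 1 (Average price).** *In the early game, if almost every type uses a pure strategy, then*

$$
\int P(s)\,dG(s)=m+\alpha\beta(\mu-m). \tag{4}
$$

The left side is what a silent manager expects when the signal is noise. She receives the no-news price $m$ plus a fraction $\alpha\beta$ of the discount $\mu-m$ that investors attach to silence.

## 5 Disclosure Incentives

### 5.1 Early Disclosure

Type $v$ faces the signal $s=v$ with probability $q$ and an independent draw otherwise. By (2) and (4), her gain from disclosing is

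$$
D(v)=\big(1-q\lambda(v)\big)(v-m)-(1-q)\alpha\beta(\mu-m). \tag{5}
$$

**Proposition 1 (Early disclosure).** *The early game has a unique threshold equilibrium. Its threshold $v^E$ is the unique solution of*

$$
t+K(t)B(t)=\mu,\qquad\text{where}\quad K(t)=\frac1q+\frac{1-q}{q(1-p)}\Big(1+\frac{W(t)}q\Big). \tag{6}
$$

*It lies in $(v^B,\mu)$ and is strictly increasing in $q$. All other types have strict preferences. The nondisclosure price increases on each side of $s=v^E$ and jumps down at that point.*

This contains LMW's Proposition 4. Equation (6) balances $t-\mu$, which vanishes at the prior mean, against $B(t)$, which vanishes at the benchmark. The solution lies between the two. More reliable news lowers the weight $K$ on the benchmark term and moves the solution toward $\mu$.

For a uniform prior on $[0,1]$ with $p=0.6$ and $q=0.4$, equation (6) gives $v^E\approx0.400$, in agreement with LMW's Figure 2.

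### 5.2 Late Disclosure

After the news, silence yields a known price, and that price is itself the threshold.

**Proposition 2 (Late disclosure).** *The late game has a unique equilibrium. The manager discloses if and only if $v>v^L(s)$, where $v^L(s)$ is the unique solution $y$ of*

$$
q\,w_y(s)(y-s)+(1-q)B(y)=0. \tag{7}
$$

*The threshold equals $v^B$ at $s=v^B$ and otherwise lies strictly between $s$ and $v^B$. It increases in $q$ if $s>v^B$ and decreases in $q$ if $s<v^B$. It is continuous in $s$, with a kink at $v^B$: its slope lies in $[\alpha(v^B),1)$ to the left and in $(0,\beta(v^B)]$ to the right.*

This contains LMW's Propositions 5 and 6.

### 5.3 Dynamic Disclosure

In this subsection only, assume that $G$ is log-concave. This also covers log-concave densities, because a log-concave density has a log-concave distribution function (see Bagnoli and Bergstrom 2005). Write

$$
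c=c^L,\qquad h(y,s)=y-P_y(s).
$$

Fix an early threshold $t$. Types above $t$ have disclosed by date 4, so the late threshold matters only through $z(s)=\min\{t,v^L(s)\}$. I identify an equilibrium with the pair $(t,z)$. The nondisclosure price is $P(s)=P_{z(s)}(s)$. Optimality at date 4 means $z(s)=\min\{t,P(s)+c\}$, or equivalently

$$
z(s)\le t\quad\text{and}\quad h(z(s),s)\le c,\quad\text{with at least one equality.} \tag{8}
$$

Waiting gives type $v$ the payoff $v-c+O(v)$, where

$$
O(v)=q\big(P(v)+c-v\big)^++(1-q)\int\big(P(s)+c-v\big)^+dG(s) \tag{9}
$$

is the value of the option to stay silent. She discloses early if and only if $O(v)<c^L-c^E$.

**Definition 1.** *A threshold equilibrium is **continuous** if $z$ is continuous and nondecreasing. It is **maximal** if, for every $s$, $z(s)$ is the largest solution of (8).*

LMW's Definition 1 requires a continuous, increasing $v^L$, so their equilibria are continuous in this sense. Maximality says that after each signal the continuation with the most silence is played.

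**Proposition 3 (Dynamic disclosure).**

*(a) For all $c^E,c^L\ge0$ there is exactly one maximal threshold equilibrium. Its early threshold lies in $(v^B,v_{max}]$.*

*(b) Every continuous threshold equilibrium is maximal, so there is at most one.*

*(c) A continuous threshold equilibrium exists if $c^L=0$. None exists if $0<c^L<(1-q)(v_{max}-\mu)$ and $c^E\ge c^L$.*

The marginal type stays silent at date 4 only when all lower types do, and in that event she receives the price of the early game. Her option value is therefore

$$
V(t)=q\big(c-h(t,t)\big)^++(1-q)\int\big(c-h(t,s)\big)^+dG(s), \tag{10}
$$

which does not involve the late threshold. Lemma B.1 shows that $V$ decreases above $v^B$.

Part (b) is the uniqueness claim of LMW's Proposition 7, and (a) constructs their equilibrium whenever there is one. Part (c) shows that their existence claim cannot hold for all costs. Their Lemma B.14 joins two branches of the late threshold on the diagonal $v^L(s)=s$, but the branches meet there only if $c^L=0$.

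## 6 Extensions

I now allow arbitrary strategies and arbitrary tie-breaking in the early game. Propositions 1–3 do not rely on this section.

**Proposition 4 (Other early equilibria).**

*(a) For each $\theta\in[0,1]$ there is exactly one equilibrium with a threshold at which the manager is indifferent and discloses with probability $\theta$. This threshold $t_\theta$ lies in $(v^B,\mu)$ and strictly decreases in $\theta$.*

*(b) There are equilibria in which every type has strict preferences and the withheld values do not form an interval.*

*(c) In every equilibrium, pure or mixed, values $v\le v^B$ are withheld, values $v\ge\mu$ are disclosed, and the nondisclosure price is non-monotonic.*

Part (a) is the family of equilibria that LMW describe, and (b) shows that it is not exhaustive. The reason is that silence can be self-confirming. If investors expect type $v$ to be silent, they put more weight on the signal $s=v$, which rewards her silence. By (c), crowding out and non-monotonicity survive this multiplicity.

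## 7 Empirical Implications

Proposition 1 shows that the prediction that more reliable news reduces early disclosure does not depend on the distribution of firm values. In addition, (3) gives

$$
1-p=\frac{\beta/(1-\beta)}{\alpha/(1-\alpha)}.
$$

In the early game, the price responses to favorable and unfavorable news thus identify the probability that the manager is informed, without knowledge of $q$ or $G$.

## 8 Conclusion

With truth-or-noise news, the early and late disclosure games each reduce to one monotone equation built from the benchmark function $B$. The dynamic game reduces to a monotone option value computed from the prices of the early game. When delay is costly, continuity of the late threshold can be impossible. Maximality restores existence and preserves uniqueness.

## Appendix A: Proofs

**Proof of Lemma 0:** By (1), $B'=W>0$ and $B(v_{min})<0<B(\mu)$. ∎

**Proof of Lemma 1:** Let $A$ be the integral of $v-m$ against $G$ over the disclosing types. Since $\int w(v)(v-m)\,dG=0$, the integral over the silent types is $-(1-p)A$. Adding the two gives $\mu-m=pA$, while (2) gives

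$$
\int P\,dG-m=\big(\beta-(1-p)\alpha\big)A.
$$

By (3), $1/\alpha-(1-p)/\beta=p$, so $\beta-(1-p)\alpha=p\alpha\beta$. ∎

**Proof of Proposition 1:** Let investors conjecture the threshold $t$. By (3),

$$
\frac{1-q\alpha}{(1-q)\alpha}\cdot\frac1\beta=\Big(1+\frac Wq\Big)\Big(1+\frac{(1-q)W}{q(1-p)}\Big)=1+KW.
$$

Since $\lambda(t)=\alpha$ and $W\cdot(t-m)=B(t)$, equation (5) becomes

$$
D(t)=(1-q)\alpha\beta\,\big[\,t+K(t)B(t)-\mu\,\big]. \tag{11}
$$

The function $K$ is positive, continuous and increasing. By Lemma 0, the bracket is negative for $t\le v^B$, continuous and strictly increasing for $t\ge v^B$, and positive at $\mu$. It therefore has a unique zero $v^E$, which lies in $(v^B,\mu)$. No other threshold is possible, including $t=v_{max}$, where $D(t)>0$. Raising $q$ lowers $K$ and leaves $B$ unchanged. It thus lowers the bracket above $v^B$ and raises $v^E$.

At $t=v^E$ we have $t>m$, and by (5),

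$$
\begin{aligned}
D(v)&=(1-q\alpha)(v-t)<0 &&\text{for } v<t,\\
D(v)&=(1-q\beta)(v-m)-(1-q\alpha)(t-m)>0 &&\text{for } v>t.
\end{aligned}
$$

So the conjecture is an equilibrium. By (2), the price has slopes $\alpha$ and $\beta$ and drops by $(\alpha-\beta)(t-m)>0$ at $t$. ∎

**Proof of Proposition 2:** Let $y$ be the nondisclosure price after $s$. The best response is to disclose exactly when $v>y$. Equilibrium thus means $y=P_y(s)$, which is (7) after clearing the denominator in (2).

Both terms of (7) are continuous and strictly increasing in $y$. The first vanishes at $y=s$ and the second at $y=v^B$. Hence there is a unique root, and it lies between these points, strictly so if they differ. This determines $w_y(s)$, and (7) reads

$$
s=y+\frac{1-q}{q}B(y)\quad\text{if } s\le v^B,\qquad s=y+\frac{1-q}{q(1-p)}B(y)\quad\text{if } s\ge v^B.
$$

The right sides have derivatives $1/\alpha(y)$ and $1/\beta(y)$. So $v^L$ is continuous, with slope $\alpha(y)\ge\alpha(v^B)$ on the left and $\beta(y)\le\beta(v^B)$ on the right. Raising $q$ shrinks the coefficient of $B$ and so moves the root toward $s$. ∎

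**Proof of Proposition 3:** By (2),

$$
h(y,s)=\begin{cases}(1-\alpha(y))\,d(y)+\alpha(y)(y-s)&\text{if } s\le y,\\[2pt] (1-\beta(y))\,d(y)-\beta(y)(s-y)&\text{if } s>y.\end{cases} \tag{12}
$$

*Part (a), date 4.* Each branch of (12) is continuous. On the diagonal $s=y$, the first branch is the second multiplied by a number in $(0,1)$. As $c\ge0$, the set $\{(y,s):h(y,s)\le c\}$ is therefore closed. It contains every point $(v_{min},s)$. Hence

$$
z(s)=\max\{y\le t: h(y,s)\le c\}
$$

exists and is upper semicontinuous, so measurable. If $z(s)<t$, right-continuity of $h(\cdot,s)$ gives $h(z(s),s)=c$. Thus $z(s)$ is the largest solution of (8), and only $t$ remains to be determined.

*Part (a), the marginal type.* If $c^E\ge c^L$, no type has $O(v)<c^L-c^E$. Then $t=v_{max}$ is the only possibility, and it is an equilibrium. So let $c^E<c^L$.

If $h(t,s)\le c$, then $z(s)=t$ and $P(s)=P_t(s)$. Otherwise $P(s)+c=z(s)<t$. In both cases $(P(s)+c-t)^+=(c-h(t,s))^+$, so $O(t)=V(t)$, term by term. Equilibrium therefore requires

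$$
V(t)\ge c^L-c^E,\quad\text{with equality if } t<v_{max}.
$$

Since $0<c^L-c^E\le c$, Lemma B.1(ii)–(iii) shows that exactly one $t$ qualifies and that $t>v^B$.

*Part (a), the other types.* The second term of (9) is nonincreasing in $v$, and strictly decreasing where positive. It remains to compare the first term with its value $q(c-h(t,t))^+$ at $t$.

Let $v>t$. If $z(v)<t$, then $P(v)+c=z(v)<v$ and the first term vanishes. If $z(v)=t$, then

$$
v-P(v)=(1-\beta(t))(v-m(t))>h(t,t).
$$

So each term of (9) is weakly smaller at $v$ than at $t$, and strictly smaller if it is positive at $t$. Since $O(t)=c^L-c^E>0$, type $v$ strictly prefers to disclose early.

Let $v<t$. If $h(t,t)\ge c$, the first term vanishes at $t$. Otherwise Lemma B.1(i) gives $h(v,v)<c$, so $y=z(v)$ lies in $[v,t]$ and

$$
v-P(v)=(1-\alpha(y))(v-m(y))\le h(y,y)\le h(t,t).
$$

In both cases $O(v)\ge O(t)$, and type $v$ waits.

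*Part (b).* If $c=0$, then $h(y,s)$ has the sign of the left side of (7), so (8) has only one solution. Let $c>0$, and let $(t,z)$ be a continuous threshold equilibrium. I claim that

$$
z(s)\ge s\quad\text{for all } s\le t. \tag{13}
$$

Suppose $z(s_1)<s_1\le t$, and let $r$ be the largest signal below $s_1$ with $z(r)\ge r$. Then $z(r)=r<t$, so (8) and (12) give $(1-\alpha(r))d(r)=c$. For $s\in(r,s_1]$ we have $z(s)<s\le t$, so $h(z(s),s)=c$. Letting $s\downarrow r$ gives $(1-\beta(r))d(r)=c$. These equations are incompatible, since $c>0$ and $\alpha(r)\ne\beta(r)$. This proves (13), and in particular $z(t)=t$.

Now take any $s$ and $y$ with $z(s)<y\le t$. Let $s'$ be the smallest signal with $z(s')=y$. Then $s<s'\le t$, and $s'\le y$ by (13). On $[s,s')$ we have $z<t$, so $h=c$ along the graph of $z$. By (13) this part of the graph stays in the first branch of (12), so $h(y,s')=c$ by continuity. Hence

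$$
h(y,s)=c+\alpha(y)(s'-s)>c.
$$

No $y>z(s)$ solves (8), so the equilibrium is maximal.

*Part (c).* In both cases $c^E\ge c^L$, so $t=v_{max}$. If $c^L=0$, Proposition 2 supplies a continuous equilibrium. If $c^L>0$, continuity forces $z(v_{max})=v_{max}$ by (13). Then (8) requires $c^L\ge h(v_{max},v_{max})=(1-q)(v_{max}-\mu)$. ∎

**Proof of Proposition 4:** Put $x=(1-q)W/q$, so that $\lambda=w/(w+x)$.

*Part (a).* Now $w(t)=1-p\theta$. This adds $q(\alpha-\lambda(t))(t-m)$ to $D(t)$, so (11) holds with $K$ replaced by

$$
K_\theta=K+\frac{\alpha-\lambda(t)}{x\alpha\beta}=K+\frac{p\theta}{1-p}\cdot\frac{1-p+x}{1-p\theta+x}.
$$

This is positive, continuous and increasing in $t$, and strictly increasing in $\theta$. As in Proposition 1, there is a unique zero $t_\theta\in(v^B,\mu)$, and it strictly decreases in $\theta$. Since $t_\theta>m$ and $\beta\le\lambda(t_\theta)\le\alpha$, equation (5) gives $D<0$ below $t_\theta$ and $D>0$ above it.

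*Part (b).* Equation (5) holds for any measurable set $S$ of withheld values. For $\ell\in\{\alpha,\beta\}$ let

$$
\tau_\ell=m+\frac{(1-q)\alpha\beta(\mu-m)}{1-q\ell}.
$$

If $S$ lies strictly below $\tau_\alpha$ and its complement lies strictly above $\tau_\beta$, then $S$ defines an equilibrium with strict preferences. For $S=[v_{min},t]$ with $t_1<t<t_0$, the proof of (a) gives $\tau_\beta<t<\tau_\alpha$. Both $\tau_\alpha$ and $\tau_\beta$ are continuous in $(W,m)$. So $S=[v_{min},t]\cup[t+\varepsilon,t+2\varepsilon]$ also qualifies for small $\varepsilon>0$.

*Part (c).* For an arbitrary strategy,

$$
D(v)=(1-q\lambda(v))(v-m)-(1-q)R,\qquad R=\int\lambda(v)(v-m)\,dG.
$$

Because $\int w(v)(v-m)\,dG=0$,

$$
R=\int w(v)(m-v)\Big[\frac1{1-p+x}-\frac1{w(v)+x}\Big]dG.
$$

Suppose $R\le0$. Then all types above $m$ disclose, so the integrand is zero above $m$ and nonnegative below it. This forces $R=0$. But then all types below $m$ are silent, which makes the integrand positive there, a contradiction. Hence $R>0$, and all types below $m+(1-q)R$ are silent.

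Next, $B(m)=\int w_m(v)(m-v)\,dG\ge\int w(v)(m-v)\,dG=0$, so $m\ge v^B$. Since $\lambda=\alpha$ below $m$ and $\lambda\le\alpha$ above it, $0<R\le\alpha(\mu-m)$. Thus $D(v)\ge(1-\alpha)(\mu-m)>0$ for $v\ge\mu$.

Finally, let $t=\inf\{v:w(v)<1\}\in(m,\mu]$. Below $t$ the price is $m+\alpha(s-m)$, which is strictly increasing. If the price were nondecreasing everywhere, we would have $\lambda(t)=\alpha$ and $\lambda(v)\to\alpha$ as $v\downarrow t$. Types arbitrarily close to $t$ have $D\ge0$, so $(1-q\alpha)(t-m)\ge(1-q)R$. Then $D(v)>0$, and hence $\lambda(v)=\beta$, for every $v>t$. This contradicts $\lambda(v)\to\alpha$. ∎

## Appendix B: Technical Appendix

This appendix contains the only use of log-concavity.

**Lemma B.1.** *Let $G$ be log-concave.*

*(i) If $t\ge v^B$ and $y\le t$, then $h(y,y)\le h(t,t)$.*

*(ii) The function $V$ is continuous, and $V(t)>c$ for $t\le v^B$.*

*(iii) If $v^B\le t<u\le v_{max}$, then $V(u)\le V(t)$, strictly so if $V(u)>0$.*

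**Proof.** Since $m(t)$ is an average of $\mu$ and $\mathbb E[v\mid v\le t]$, we have $d(t)\le\int_{v_{min}}^tG(v)\,dv/G(t)$. Log-concavity means that $g/G$ is nonincreasing, so $g(s)G(v)\le G(s)g(v)$ for $v\le s$. Integrating over $v\le t$ gives

$$
d(t)\,g(s)\le G(s)\qquad\text{for } v_{min}<t\le s<v_{max}. \tag{14}
$$

In particular, $d=B/W$ satisfies $d'=1-pgd/W\ge1-pG/W>0$.

*(i)* The function $h(y,y)=(1-\alpha(y))d(y)$ is negative below $v^B$. From $v^B$ on, it is a product of nonnegative increasing functions.

*(ii)* Continuity follows from (12) and bounded convergence. Dropping the positive parts in (10) gives $V(t)\ge c-D(t)$, with $D(t)$ as in (11). That quantity is negative for $t\le v^B$.

*(iii)* Type $t$ sees a signal $s\le t$ with probability $H(t)=q+(1-q)G(t)$. Let $Y_t\ge0$ be distributed as $t-s$ given this event. For $y\ge0$,

$$
\Pr(Y_t>y)=\frac{(1-q)G(t)}{H(t)}\cdot\frac{G(t-y)}{G(t)}.
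$$

Both factors are nondecreasing in $t$, the second by log-concavity. Using a common quantile, we may therefore take $Y_t\le Y_u$.

Define

$$
k=\frac{H}{q+(1-q)W}=\frac{H}{1-p+pH},\qquad Z_t=k(t)\big[qY_t+(1-q)B(t)\big].
$$

By (12), $Z_t=H(t)\,h(t,t-Y_t)$, so

$$
V(t)=\mathbb E\big(cH(t)-Z_t\big)^++(1-q)\int_t^{v_{max}}\big(c-h(t,s)\big)^+dG(s). \tag{15}
$$

The map $a\mapsto a/(1-p+pa)$ is strictly increasing, and $H>G$ below $v_{max}$. Hence $k$ is increasing and $k>G/W$ below $v_{max}$. Using $B(t)\ge0$, $B'=W$ and (14),

$$
Z_u-Z_t\ \ge\ (1-q)\,k(u)\int_t^uW(s)\,ds\ >\ (1-q)\int_t^uG(s)\,ds\ \ge\ d(t)\big[H(u)-H(t)\big].
$$

Equivalently,

$$
cH(u)-Z_u<\big(cH(t)-Z_t\big)+\big(c-d(t)\big)\big[H(u)-H(t)\big].
$$

Take positive parts, which are subadditive, and then expectations. Since $h(t,s)\le d(t)$ for $s>t$ by (12),

$$
\mathbb E\big(cH(u)-Z_u\big)^+\le\mathbb E\big(cH(t)-Z_t\big)^++(1-q)\int_t^u\big(c-h(t,s)\big)^+dG(s).
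$$

For $s>u$, equation (12) gives $h(u,s)>h(t,s)$, because $d\ge0$ increases and $\beta$ decreases. Therefore

$$
(1-q)\int_u^{v_{max}}\big(c-h(u,s)\big)^+dG(s)\le(1-q)\int_u^{v_{max}}\big(c-h(t,s)\big)^+dG(s).
$$

Each of the last two inequalities is strict when its left side is positive. Adding them and applying (15) proves (iii). ∎
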